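\documentclass[prd,nofootinbib,eqsecnum,floatfix,fleqn,preprint,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Eew}{E_\text{ew}}
\newcommand{\EP}{E_\text{Planck}}
\newcommand{\tew}{t_\text{ew}}

\begin{document}

\title{Remnant vacuum energy from the electroweak kick:\\
Regular action and analytic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In $q$--theory, particles of mass $M\sim\text{TeV}$ temporarily raise the vacuum energy density to a value of order $M^8/\EP^4$, the size of the observed cosmological constant $\Lambda$. Existing models preserve this value by means of a prescribed dissipation function or a step in the gravitational coupling. Here, the freezing is derived from a smooth covariant action with one new coupling constant, in which the vacuum variable interacts with the entropy current of the plasma. For a flat homogeneous universe, the vacuum energy density is proved to approach a constant, which is calculated with an explicit bound on the corrections from a finite ratio $\EP/M$. For an ideal plasma, the initial conditions drop out and $\Lambda=\langle\rho_M-3P_M\rangle^2/(8\EP^4)$, where the average over the thermal history is fixed by the field equations. This average is evaluated in closed form in two limits. At leading order, the observed $\Lambda$ corresponds to masses from 3 down to 1 TeV for 1 to 100 species, if the temperature scale of the new coupling equals $M$.
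\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The measured cosmological constant is close to a simple combination of an electroweak scale $\Eew\sim\text{TeV}$ and the reduced Planck energy $\EP\approx2.44\times10^{18}\,\text{GeV}$,
\beq\label{eq:Lambda}
\Lambda=r_{V\infty}\,\Eew^8/\EP^4\,,
\eeq
with a moderate number $r_{V\infty}$. Arkani-Hamed \emph{et al.}~\cite{AH} pointed out that such a relation would account for the similar present densities of vacuum, matter, and radiation. A dynamical origin was proposed by Klinkhamer and Volovik~\cite{KV2009} within $q$--theory~\cite{KV2008}, in which the vacuum energy density vanishes in equilibrium. Particles of mass $M\sim\Eew$ make the Ricci scalar of the early universe nonzero and thereby ``kick'' the vacuum energy density to a value of order \eqref{eq:Lambda}. The difficulty is to keep that value after the particles have gone.

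Klinkhamer~\cite{K2010} obtained a remnant by altering the cosmological equations. The altered equations contain a prescribed function of cosmic time, become singular at a chosen moment, and were solved numerically, giving $\Eew\sim3$--$9\,\text{TeV}$. The later model of Refs.~\cite{K2011,K2015} lets the gravitational coupling change by a step function. Both Refs.~\cite{K2010} and \cite{K2011} suggest that some singular behavior is needed. Moreover, the frozen solution of the step model is not a stationary point of the corresponding action, as will be shown in Sec.~\ref{subsec:idea}.

This leaves open whether the remnant can follow from a regular action, with all field equations satisfied. The present article gives such an action and solves the resulting cosmology. There is no external time, no dissipation, and no phase transition. The heavy particles need not be created just before the freezing, as in the dynamical calculations of Refs.~\cite{K2010,K2011,K2015}, but can be in equilibrium throughout. The existence of the limit $r_{V\infty}$ is proved, and its value is obtained analytically. The action is an effective one, and no microscopic derivation of it is claimed.

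Several ingredients are known. A gradient term for $q$ was introduced in Ref.~\cite{KV2017}. Three-form multipliers which force couplings to be constant appear in Refs.~\cite{HT,KPSZ}, and a version with a propagating coupling in Ref.~\cite{HajianTekin}. An in-medium mass for a three-form has been considered for dark matter~\cite{EDM}, and a time-dependent kinetic coefficient for dark energy~\cite{Brown}. Kicks from mass thresholds are familiar from scalar-tensor gravity~\cite{DN}. The closest mechanism is that of Koivisto and Nunes~\cite{KN}, in which a three-form coupled to dark matter ends up as a cosmological constant. In their example, the final value depends on the initial redshift, and the coupling has to be correspondingly tiny [their Eq.~(52)]. In the model below, the initial time drops out and the scaling \eqref{eq:Lambda} results.

The model and its consequences can be understood from Secs.~\ref{sec:framework}, \ref{subsec:idea}, and \ref{sec:discussion}. The proofs are in the rest of Sec.~\ref{sec:FRW}, in Sec.~\ref{sec:solution}, and in the Appendix.

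\section{Theoretical framework}
\label{sec:framework}

Set $\hbar=c=k_B=1$, take the signature $(-+++)$, and let $R$ be positive in de Sitter spacetime. (The signs of $R$ and of the action are opposite to those of Ref.~\cite{K2010}.) The vacuum variable $q$ is defined by the field strength $F=dA$ of a three-form gauge field, $F_{\alpha\beta\gamma\delta}=q\sqrt{-g}\,\epsilon_{\alpha\beta\gamma\delta}$.

The plasma is a perfect fluid in the standard variational description~\cite{DHNS}. Its entropy current $s^\alpha=s\,U^\alpha$, with four-velocity $U^\alpha$, is dual to $d\phi^1\wedge d\phi^2\wedge d\phi^3$ for three comoving labels $\phi^I$. Hence $\nabla_\alpha s^\alpha=0$ identically. The energy density is $\rho_M(s)$ and the pressure is $P_M=s\,d\rho_M/ds-\rho_M$.

The proposed action contains an auxiliary vector field $B^\alpha$:
\begin{subequations}\label{eq:action}
\begin{align}
S_\text{eff}&=\int d^4x\,\sqrt{-g}\,\Big[K(q)\,R-\epsilon(q)-\rho_M(s)
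+B^\alpha\nabla_\alpha q+\tfrac12\,m^2\,B^\alpha B_\alpha\Big]\,,\\
m&=\lambda\,s/(\Eew\,\EP)\,.\label{eq:m}
\end{align}
\end{subequations}
The first three terms are those of Refs.~\cite{KV2008,K2010}. The new terms have one coupling constant $\lambda>0$ and are polynomial in $B^\alpha$ and $s^\alpha$. Among polynomial mass terms for $B^\alpha$ that vanish without matter, the lowest are $s^2B^\alpha B_\alpha$ and $(s^\alpha B_\alpha)^2$. These two agree up to sign in a homogeneous isotropic universe, so that one suffices.

Variation of $A$ shows that $d\epsilon/dq-R\,dK/dq+\nabla_\alpha B^\alpha$ equals a constant $\mu$. Together with the variation of $B^\alpha$, this gives
\begin{subequations}\label{eq:field}
\begin{align}
\nabla_\alpha B^\alpha&=R\,\frac{dK}{dq}-\frac{d\rho_V}{dq}\,,
\qquad\rho_V\equiv\epsilon-\mu\,q\,,\label{eq:Maxwell}\\
\nabla_\alpha q&=-m^2B_\alpha\,.\label{eq:B}
\end{align}
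The metric is varied at fixed $q\sqrt{-g}$ and $s^\alpha\sqrt{-g}$. The induced variation of $q$ contributes $\mu q\,\delta\sqrt{-g}$, which turns $\epsilon$ into $\rho_V$. The result is
\begin{align}
2K\big(R_{\alpha\beta}-\tfrac12g_{\alpha\beta}R\big)
&=2\big(\nabla_\alpha\nabla_\beta-g_{\alpha\beta}\square\big)K
-\rho_V\,g_{\alpha\beta}+T^M_{\alpha\beta}+T^B_{\alpha\beta}\,,\label{eq:Einstein}\\
T^B_{\alpha\beta}&=m^2\Big[B_\alpha B_\beta
-\big(\tfrac32g_{\alpha\beta}+U_\alpha U_\beta\big)B^\gamma B_\gamma\Big]\,,
\end{align}
\end{subequations}
where $T^M_{\alpha\beta}=(\rho_M+P_M)U_\alpha U_\beta+P_M\,g_{\alpha\beta}$. The tensor $T^B_{\alpha\beta}$ includes the metric dependence of $m^2\propto s^2$.

The remaining input is taken unchanged from Ref.~\cite{K2010}. The constant $\mu$ is assumed to have its Minkowski-equilibrium value $\mu_0$, and
\beq\label{eq:Ansatz}
\rho_V=\tfrac12\,(q-q_0)^2\,,\qquad K=q/2\,,\qquad q_0=\EP^2\,.
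\eeq

\section{Vacuum dynamics in a flat FRW universe}
\label{sec:FRW}

\subsection{Basic idea}
\label{subsec:idea}

It is useful to see first why the field $B^\alpha$ is needed. Without it, a de Sitter solution with constant $q$ has $R=2\rho_V/K$ from \eqref{eq:Einstein}, and \eqref{eq:Maxwell} then requires
\beq\label{eq:obstruction}
K\,\frac{d\rho_V}{dq}=2\rho_V\,\frac{dK}{dq}\,.
\eeq
For \eqref{eq:Ansatz}, the only solution is $\delta q\equiv q-q_0=0$. This is the mismatch which was removed by hand in Ref.~\cite{K2010}.

The same conclusion holds for $K=q_0/2$, the low-temperature phase of Refs.~\cite{K2011,K2015}. A constant $\delta q\neq0$ does solve the Maxwell equation in that phase, but with integration constant $\mu=\mu_0+\delta q$. The energy density in the Einstein equation is then
\beq
\epsilon-\mu\,q=-q_0\,\delta q-\tfrac12\,\delta q^2\,.
\eeq
For the kick amplitude $\delta q\sim\Eew^4/\EP^2$, this is of order $-\Eew^4$. The positive value $\delta q^2/2$ is obtained only if different constants $\mu$ are used in the two equations. An ordinary gradient term does not help either: if $m\neq0$ in empty space, constant $q$ implies $B^\alpha=0$, and \eqref{eq:obstruction} returns.

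The action \eqref{eq:action} avoids the obstruction because $m$ vanishes with $s$. For $s\neq0$, elimination of $B^\alpha$ gives the term $-(\nabla q)^2/(2m^2)$, which has the standard sign. Thus $q$ is an oscillator of frequency $m$, driven by the curvature. In a radiation-dominated Friedmann--Robertson--Walker (FRW) universe, $m\propto T^3$ while the Hubble rate is $H\propto T^2$. The Planck energy cancels in the ratio, and $m/H\propto\lambda\,T/\Eew$. At high temperature, $\delta q$ follows $R/2$, which is the kick of Ref.~\cite{KV2009}. Below $T\sim\Eew$, the oscillator is too slow to follow and $q$ comes to rest. Equation~\eqref{eq:Maxwell} is then satisfied by a nonzero divergence $\nabla_\alpha B^\alpha$, with $\mu=\mu_0$ throughout.

\subsection{Cosmological ODEs}

For scale factor $a(t)$ and $B^\alpha=b(t)\,U^\alpha$, entropy conservation gives $s\propto a^{-3}$. Equations~\eqref{eq:field} reduce to the ordinary differential equations (ODEs)
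\begin{subequations}\label{eq:ODE}
\begin{align}
\frac{dq}{dt}&=m^2\,b\,,\\
\frac{db}{dt}+3H\,b&=3\Big(\frac{dH}{dt}+2H^2\Big)-(q-q_0)\,,\\
3qH^2+3H\,\frac{dq}{dt}&=\rho_M+\rho_V+\tfrac12\,m^2b^2\,.
\end{align}
\end{subequations}
The Euler equation holds by symmetry. For $H\neq0$, the spatial Einstein equation follows from the Bianchi identity. Every expanding solution of \eqref{eq:ODE} therefore solves all field equations of \eqref{eq:action}.

\subsection{Dimensionless ODEs}

As in Ref.~\cite{K2010}, let $\tew=\EP/\Eew^2$ and $\xi=(\EP/\Eew)^4\sim10^{60}$, and define
\begin{subequations}
\beq
h=\tew H\,,\qquad x=\tew^2\,(q-q_0)\,,\qquad r=\rho_M/\Eew^4\,.
\eeq
The coefficient in \eqref{eq:Lambda} is the late-time limit of $x^2/2$. In addition, define
\beq
f=\tew^2\,m^2\,,\qquad p=\tew\,(b-3H)\,,\qquad n=\ln(a/a_i)\,.
\eeq
\end{subequations}
The suffix $i$ marks initial values, and a prime will denote $d/dn$. Note that $f=f_i\,e^{-6n}$.

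The shift of $b$ by $3H$ removes $dH/dt$ from the second ODE and the term linear in $H$ from the third. Without any approximation, \eqref{eq:ODE} becomes
\begin{subequations}\label{eq:dimless}
\begin{align}
x'&=f\,(3+p/h)\,,\label{eq:x}\\
p'&=-3p-3h-x/h\,,\label{eq:p}\\
3h^2&=\frac{r+(x^2+fp^2)/(2\xi)}{1+(x+3f/2)/\xi}\,.\label{eq:h}
\end{align}
\end{subequations}
The small parameter $1/\xi$ multiplies no derivative, which makes a controlled solution possible.

\section{Analytic solution}
\label{sec:solution}

\subsection{Results for finite $\boldsymbol{\xi}$}
\label{subsec:finite}

Let $\rho_M(s)>0$ be any smooth equation of state with $0\le P_M\le\rho_M/3$. This allows for mass thresholds and a late matter-dominated era, and it implies $r_i\,e^{-4n}\le r\le r_i\,e^{-3n}$. Define three functions of $n$ which are fixed by the matter alone:
\beq
h_0=\sqrt{r/3}\,,\qquad
\omega=\frac{\sqrt f}{h_0}\le\omega_i\,e^{-n}\,,\qquad
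\sigma=3h_0\,(h_0'+2h_0)=\frac{\rho_M-3P_M}{2\Eew^4}\,.
\eeq
The evolution is taken to start before the freezing, $\omega_i\ge1$.

Next, define two response functions by
\beq\label{eq:Volterra}
u(n)=1-\int_n^\infty\omega\,v\;d\tilde n\,,\qquad
v(n)=\int_n^\infty e^{-6(\tilde n-n)}\,\omega\,u\;d\tilde n\,.
\eeq
Iteration from $u=1$ converges to the unique bounded solution, because the $j$th term is at most $(\omega_i^2e^{-2n}/14)^j/j!$ in magnitude. These functions obey
\beq\label{eq:uv}
u'=\omega\,v\,,\qquad v'=6v-\omega\,u\,.
\eeq
Since $(u^2+v^2)'=12v^2\ge0$ and $(u,v)\to(1,0)$ for $n\to\infty$, one has
\beq\label{eq:uvbound}
u^2+v^2\le1\,,\qquad|v|\le\omega_i\,e^{-n}/7\,,
\eeq
where the second bound follows from the first and \eqref{eq:Volterra}.

The main result is the following.

\medskip\noindent
\emph{For arbitrary initial values $(x_i,p_i)$, put $Y=(x_i^2+f_i\,p_i^2)^{1/2}+f_i+2r_i$ and assume $\xi\ge2Y^2/r_i$. Then the expanding solution of \eqref{eq:dimless} exists for all later times, and}
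\begin{subequations}\label{eq:theorem}
\beq\label{eq:limit}
x=x_\infty+\text{O}(a^{-2})\,,\qquad
3h^2\to\frac{x_\infty^2}{2\,(\xi+x_\infty)}\,.
\eeq
\emph{The constant $x_\infty$ satisfies}
\begin{align}
|x_\infty-\overline x_\infty|&\le\frac{2\,\omega_i^2\,Y^2}{\sqrt{\xi\,r_i}}\,,\label{eq:error}\\
\overline x_\infty&\equiv u_i\,x_i+v_i\sqrt{f_i}\,(p_i+3h_{0,i})+\int_0^\infty\sigma\,u'\,dn\,.\label{eq:xbar}
\end{align}
\end{subequations}

\medskip\noindent
For $x_\infty\neq0$, the limit \eqref{eq:limit} is de Sitter expansion with $r_{V\infty}=x_\infty^2/2$. Newton's constant is shifted only by the relative amount $x_\infty/\xi$. The proof has three steps.

First, consider $D=(x^2+fp^2)^{1/2}$. The terms with $1/h$ cancel in its derivative:
\beq
(D^2)'=6fx-12fp^2-6hfp\le2D\,\big(3f+3h\sqrt f\,\big)\,.
\eeq
As long as $h^2\le r_i$, integration gives $D\le D_i+f_i/2+\sqrt{r_if_i}\le Y$. The assumption on $\xi$ implies $\xi\ge4Y\ge8r_i$. For $D\le Y$, the denominator of \eqref{eq:h} therefore lies between $3/4$ and $13/8$, and the numerator between $r$ and $5r_i/4$. Hence
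\beq\label{eq:hbound}
r/2\le3h^2\le5r_i/3\,.
\eeq
This holds at $n=0$, and by continuity $h^2$ can never reach $r_i$. So $D\le Y$ and \eqref{eq:hbound} persist, and the solution extends to all $n$. As $h$ is bounded, $n\to\infty$ corresponds to $t\to\infty$.

Second, write \eqref{eq:p} as $(\sqrt f\,p)'=-6\sqrt f\,p-(\sqrt f/h)(3h^2+x)$. By \eqref{eq:hbound}, $\sqrt f/h\le\sqrt2\,\omega_i\,e^{-n}$ and $|3h^2+x|\le2Y$. It follows that
\beq\label{eq:pbound}
\sqrt f\,|p|\le Ye^{-6n}+\frac{2\sqrt2}{5}\,Y\omega_i\,e^{-n}\le\frac85\,Y\omega_i\,e^{-n}\,.
\eeq
Equation~\eqref{eq:x} now gives $x'=\text{O}(e^{-2n})$. Since $r$, $f$, and $fp^2$ tend to zero, \eqref{eq:limit} is established.

Third, consider $I=u\,x+v\sqrt f\,(p+3h_0)$, which tends to $x_\infty$. From \eqref{eq:x}, \eqref{eq:p}, and \eqref{eq:uv}, one finds the exact identity
\beq\label{eq:identity}
I'=\sigma\,u'+\omega\,\Big(\frac{h_0}{h}-1\Big)\Big[u\sqrt f\,p-v\,x+3v\,h\,h_0\Big]\,.
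\eeq
The initial value of $I$ and the integral of the first term add up to $\overline x_\infty$. By \eqref{eq:uvbound}, \eqref{eq:pbound}, and $3hh_0\le Y$, the magnitude of the square bracket is at most $(8/5+2/7)\,Y\omega_i\,e^{-n}<2Y\omega_i\,e^{-n}$.

Equation~\eqref{eq:h} gives $(h_0/h)^2=(1+d_1)/(1+d_2)$, with $|d_1|\le5Y/(2\xi)$ and $0\le d_2\le Y^2e^{4n}/(2\xi r_i)$. Therefore $|h_0/h-1|\le|d_1|+\min(1,d_2/2)$. Using $\int_{-\infty}^\infty e^{-2n}\min(1,\varepsilon e^{4n})\,dn=\sqrt\varepsilon$, one obtains
\beq
|x_\infty-\overline x_\infty|\le2Y\omega_i^2\,\Big(\frac{5Y}{4\xi}+\frac{Y}{2\sqrt{\xi r_i}}\Big)\,.
\eeq
With $\xi\ge8r_i$, this implies \eqref{eq:error} and completes the proof. The bound covers the whole evolution, including the vacuum-dominated era.

\subsection{Results for $\boldsymbol{\xi=\infty}$: Loss of initial conditions}
\label{subsec:memory}

Now take the particle content of Ref.~\cite{K2010} with a single mass value. There are $N_1$ bosonic degrees of freedom of mass $M=\Eew$ and $N_2$ massless ones, here treated as an ideal gas in equilibrium. Put $N=N_1+N_2$. The kick function is
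\beq\label{eq:theta}
\sigma=\frac{N_1}{2}\,\theta(M/T)\,,\qquad
\theta(z)=\frac{1}{2\pi^2z^2}\int_z^\infty\frac{\sqrt{w^2-z^2}}{e^w-1}\,dw\,.
\eeq
Introduce a variable $y\propto1/a$ and a function $C(y)$ by
\beq\label{eq:y}
s=\frac{2\pi^2}{45}\,N\,(y\,T_*)^3\,,\qquad
\rho_M=C(y)\,\frac{\pi^2}{30}\,N\,(y\,T_*)^4\,,\qquad
z_*\equiv\frac{M}{T_*}=\pi\lambda\sqrt{\frac{8N}{45}}\,.
\eeq
Then $\omega=y/\sqrt C$, so that $T_*$ is essentially the temperature at which $m=H$. For $N$ between 100 and 200, the value $z_*=1$ corresponds to $\lambda\approx0.05$--$0.08$. Because $a^4\rho_M$ grows with time, $C$ decreases with $y$, from $(N/N_2)^{1/3}$ at $y=0$ to $1$ at $y=\infty$.

The bound \eqref{eq:error} is effective at the physical hierarchy. For example, take $N=200$, $z_*=1$, $y_i=100$, and unperturbed initial values $x_i=0$ and $p_i=-3h_{0,i}$. Then $r_i\approx6.6\times10^9$ and $Y\approx2.3\times10^{13}$, and the bound is below $2\times10^{-4}$ for $\xi=10^{60}$. From now on, set $\xi=\infty$, so that $x_\infty=\overline x_\infty$.

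In terms of $y$, Eqs.~\eqref{eq:uv} read
\beq\label{eq:uvy}
\sqrt C\,\frac{du}{dy}=-v\,,\qquad
\sqrt C\,\frac{dv}{dy}=u-\nu\,v\,,\qquad\nu\equiv\frac{6\sqrt C}{y}\,.
\eeq
The combination $Q=u^2+v^2-\nu\,uv$ satisfies
\beq
\frac{d}{dy}\big(y^6Q\big)=-y^6\,\frac{d\nu}{dy}\,uv\,.
\eeq
For $y\ge y_1\equiv6\,(N/N_2)^{1/6}$, the function $\nu$ is decreasing and at most $1$, so that $|uv|\le(u^2+v^2)/2\le Q$. Hence $\ln(y^6Q)$ grows by at most $1$ beyond $y_1$. With $Q(y_1)\le3/2$ from \eqref{eq:uvbound}, and $3e<9$, this gives
\beq\label{eq:decay}
(u^2+v^2)^{1/2}\le\min\big[1,\,3\,(y_1/y)^3\big]\,.
\eeq
The initial values thus enter \eqref{eq:xbar} with a suppression factor $y_i^{-3}$.

It remains to control the early part of the kick. The ratio $s/T^3$ increases with $T$, so that $0\le d\ln T/d\ln y\le1$ and $T\le(N/N_2)^{1/3}\,y\,T_*$. Writing \eqref{eq:theta} as an integral over the energy $wT$, and bounding the momentum by the energy, gives $0\le T\,d\theta/dT\le T^2/(6M^2)$. Therefore
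\beq\label{eq:sigmabound}
0\le\frac{d\sigma}{dy}\le\frac{N_1}{12\,z_*^2}\,\Big(\frac{N}{N_2}\Big)^{2/3}\,y\,,\qquad\sigma\big|_{y=0}=0\,.
\eeq
The integral in \eqref{eq:xbar} equals $-\sigma_iu_i+\int_0^{y_i}u\,(d\sigma/dy)\,dy$. By \eqref{eq:decay} and \eqref{eq:sigmabound}, it converges for $y_i\to\infty$, with an error $\text{O}(1/y_i)$.

Consequently, all initial data for which $x_i$ and $\sqrt{f_i}\,(p_i+3h_{0,i})$ grow more slowly than $y_i^3$ give the same limit,
\beq\label{eq:average}
x_\infty=\int_0^\infty u\,\frac{d\sigma}{dy}\,dy=\langle\sigma\rangle\,,\qquad
\langle\varphi\rangle\equiv-\int_0^\infty\varphi\,\frac{du}{dy}\,dy\,.
\eeq
The weight is normalized, $\langle1\rangle=1$, although it is not everywhere positive.

The dissipative equation of Ref.~\cite{K2010} behaves differently. At early times it reads $x'=-(2/\zeta)(x-\sigma)$, so that its memory decays as $a^{-2/\zeta}$. For the value $\zeta=2$ used there, this is slower than the decay $\sigma\propto a^{-2}$ of a thermal kick. Its result then depends on when the heavy particles are introduced.

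\subsection{Closed-form results}
\label{subsec:closed}

For $C=1$, the solution of \eqref{eq:uvy} is given by spherical Bessel functions,
\beq\label{eq:Bessel}
u=15\,j_2(y)/y^2\,,\qquad v=15\,j_3(y)/y^2\,.
\eeq
There are two limits in which $C\to1$ at every $y>0$: the limit $z_*\to0$ at fixed $N_1/N_2$, and the limit $N_1/N_2\to0$ at fixed $z_*$. In both, $u$ tends to \eqref{eq:Bessel}, since the iteration of \eqref{eq:Volterra} is dominated term by term through $\omega\le y$. The bounds \eqref{eq:decay} and \eqref{eq:sigmabound} then allow the limit of $z_*^2\,x_\infty/N_1$ to be taken under the first integral in \eqref{eq:average}.

In the first limit, $\sigma\to N_1\,y^2/(24z_*^2)$. The moment $\langle y^2\rangle=10$ from the Appendix gives, for any ratio $N_1/N_2$,
\beq\label{eq:smallz}
\lim_{z_*\to0}\;z_*^4\,r_{V\infty}=\frac{25}{288}\,N_1^2\,.
\eeq
This has an elementary check. For $\xi=\infty$, eliminate $p$ from \eqref{eq:dimless} and set $C=1$ in the coefficients. One obtains
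\beq\label{eq:oscillator}
\frac{d^2x}{dy^2}-\frac6y\,\frac{dx}{dy}+x=\sigma\,.
\eeq
For $\sigma=c_2\,y^2$, a solution is $x=c_2\,(y^2+10)$. The first term is the transient kick and the second is the remnant.

In the second limit, the full thermal function \eqref{eq:theta} is kept. The Appendix gives
\begin{subequations}\label{eq:closed}
\begin{align}
r_{V\infty}&=\frac{N_1^2}{8}\,\Phi(z_*)^2\,,\qquad
\Phi(z_*)\equiv15\int_0^\infty\theta(z_*/y)\,\frac{j_3(y)}{y^2}\,dy\,,\\
\Phi(z_*)&=\frac{5}{6z_*^2}-\frac{15}{64z_*}
+\frac{1}{8\pi^2}\Big(\ln\frac{4\pi}{z_*}+\frac{61}{30}-2\gamma_E\Big)+\Delta\,,
\qquad|\Delta|<10^{-3}z_*\,,\label{eq:Phi}
\end{align}
\end{subequations}
where $\gamma_E$ is Euler's constant. The explicit part of \eqref{eq:Phi} decreases with $z_*$ and equals $0.019$ at $z_*=4$. The remnant is therefore strictly positive for all $0<z_*\le4$ in this limit.

\section{Discussion}
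\label{sec:discussion}

\subsection{General case}

The arguments of Sec.~\ref{subsec:memory} apply to any finite spectrum of free bosons and fermions, with $N$ the usual effective number of degrees of freedom. In physical units, \eqref{eq:average} becomes
\beq\label{eq:main}
\Lambda=\frac{\langle\rho_M-3P_M\rangle^2}{8\,\EP^4}\,.
\eeq
The remnant cannot be negative, and it has the form \eqref{eq:Lambda}. For the value $\Lambda=(2.0\,\text{meV})^4$ used in Ref.~\cite{K2010}, the observed cosmological constant fixes one thermal average,
\beq\label{eq:sumrule}
\langle\rho_M-3P_M\rangle\approx(2.86\,\text{TeV})^4\,.
\eeq
If all masses lie well below $T_*$, the result \eqref{eq:smallz} generalizes to
\beq
\Lambda\simeq\frac{25}{288}\,\frac{T_*^4}{\EP^4}\,
\Big(\sum_\text{bosons}M_j^2+\frac12\sum_\text{fermions}M_j^2\Big)^2\,,
\eeq
with sums over degrees of freedom. According to \eqref{eq:limit}, the vacuum energy density approaches its final value as $a^{-2}$ or faster. The late expansion is that of general relativity with a cosmological constant.

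\subsection{Special case}

For $N_1$ bosons of equal mass, \eqref{eq:closed} and \eqref{eq:sumrule} give
\beq\label{eq:M}
M\approx2.86\,\text{TeV}\;\big[N_1\,\Phi(z_*)\big]^{-1/4}\,.
\eeq
Table~\ref{tab} lists some values. At $z_*=1$, a single species has $r_{V\infty}\approx0.05$ and requires $M\approx3.2\,\text{TeV}$, while 100 species require $M\approx1.0\,\text{TeV}$.

Formula \eqref{eq:M} is of leading order in $N_1/N$. The neglected change of the background is $C-1\simeq(5/4\pi^2)(N_1/N)(z_*/y)^2$ for $y\gg z_*$. This is about $0.006$ at $y^2=10$ for $N_1=N_2$ and $z_*=1$, so the formula is expected to remain accurate in that case. No rigorous error bar is claimed for it, and the exact answer is the quadrature \eqref{eq:average}.

These masses are lower than those of Ref.~\cite{K2010}, and the estimate $\Eew\gtrsim2\,\text{TeV}$ given there does not carry over. The heavy particles are now present from the start, and for many species $\rho_M-3P_M$ exceeds $M^4$ at the time of freezing.

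\subsection{Outlook}

The frozen electroweak kick has been obtained as a solution of a regular covariant action. Three limitations should be kept in mind.

First, the interaction \eqref{eq:m} is postulated, including its scale $T_*\sim M$ and its vanishing at $s=0$. Its stability under quantum corrections has not been examined. The equilibrium value $\mu=\mu_0$ is assumed, as in the earlier work.

Second, running couplings add a term $c_4T^4$ to $\rho_M-3P_M$, with $c_4$ a few times $10^{-2}$ in the standard model~\cite{anomaly}. This term was omitted both in Ref.~\cite{K2010} and in Table~\ref{tab}, although \eqref{eq:theorem} covers it. For $\sigma=y^4$, Eq.~\eqref{eq:oscillator} has the solution $y^4+12y^2+120$. This suggests the replacement $N_1\Phi\to N_1\Phi+120\,c_4/z_*^4$, which matters for $N_1\lesssim10$ at $z_*=1$. The replacement requires initial data within $\text{o}(y_i^3)$ of the nonoscillating solution, a condition which $x_i=0$ no longer meets.

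Third, only the homogeneous problem has been solved. At $\xi=\infty$, a free perturbation of comoving wave number $k$ obeys $\delta\ddot q+9H\,\delta\dot q+\Omega^2\,\delta q=0$, with $\Omega^2=m^2+k^2/a^2$ and the dot denoting $d/dt$. As $\dot\Omega/\Omega\ge-3H$, the quantity $\delta q^2+\delta\dot q^2/\Omega^2$ never increases. However, the gradient energy of a mode grows as $a^4$ while the mode is frozen outside the horizon. The backreaction of such modes at finite $\xi$, in particular in the far future, needs a separate analysis.

\appendix
\section{Thermal average}

Let $\langle\cdot\rangle$ here denote the average with weight $15\,j_3(y)/y^2$. Formula 6.561.14 of Ref.~\cite{GR} gives, for $-2<k<3$,
\beq
\langle y^k\rangle=2^k\,\frac{\Gamma(7/2)\,\Gamma(1+k/2)}{\Gamma(7/2-k/2)}\,.
\eeq
In particular, with the last value obtained by differentiation at $k=0$,
\beq\label{eq:moments}
\langle y^2\rangle=10\,,\qquad\langle y\rangle=\frac{15\pi}{16}\,,\qquad
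\langle\ln y\rangle=\frac{23}{15}-\gamma_E\,.
\eeq

The high-temperature expansion of $\theta$ is standard~\cite{DJ}, but a remainder bound valid for all $z$ is needed. Expanding the Bose factor in \eqref{eq:theta} gives $d(z^2\theta)/dz=-(z/2\pi^2)\sum_{l\ge1}K_0(lz)$, with $z^2\theta\to1/12$ for $z\to0$. Put $a_l=2\pi l$ and $b_l=(a_l^2+z^2)^{1/2}$. Formula 8.526.1 of Ref.~\cite{GR} states that
\beq
\sum_{l\ge1}K_0(lz)=\frac{\pi}{2z}+\frac12\Big(\gamma_E+\ln\frac{z}{4\pi}\Big)
+\pi\sum_{l\ge1}\Big(\frac1{b_l}-\frac1{a_l}\Big)\,.
\eeq
Integration yields the exact representation
\begin{subequations}\label{eq:thetaexp}
\begin{align}
\theta(z)&=\frac{1}{12z^2}-\frac{1}{4\pi z}
-\frac{1}{8\pi^2}\Big(\ln\frac{z}{4\pi}+\gamma_E-\frac12\Big)+\varrho(z)\,,\\
\varrho(z)&=\frac{1}{2\pi z^2}\sum_{l\ge1}\Big(a_l+\frac{z^2}{2a_l}-b_l\Big)
=\frac{z^2}{4\pi}\sum_{l\ge1}\frac{1}{a_l\,(a_l+b_l)^2}\,.
\end{align}
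\end{subequations}
Since $(a_l+b_l)^2\ge4a_l\,z$ and $\sum_la_l^{-2}=1/24$, the remainder obeys $0\le\varrho(z)\le z/(384\pi)$.

Setting $z=z_*/y$ in \eqref{eq:thetaexp} and using \eqref{eq:moments} gives the explicit terms of \eqref{eq:Phi}, with $\Delta=\langle\varrho\rangle$. Finally, use $|j_3(y)|\le y^3/105$ for $y\le5$ and $|j_3(y)|\le1$ for $y\ge5$:
\beq
|\Delta|\le\frac{z_*}{384\pi}\int_0^\infty\frac{15\,|j_3(y)|}{y^3}\,dy
\le\frac{z_*}{384\pi}\Big(\frac57+\frac3{10}\Big)<10^{-3}\,z_*\,.
\eeq

\begin{table}[h]
\caption{Mass $M$ in TeV from the leading-order formula \eqref{eq:M}, for $\Lambda=(2.0\,\text{meV})^4$. The values of $\Phi$ follow from \eqref{eq:Phi} with $\Delta$ omitted.}
\label{tab}
\renewcommand{\tabcolsep}{1.2pc}
\begin{tabular}{cc|ccc}
\hline\hline
$z_*$ & $\Phi(z_*)$ & $N_1=1$ & $N_1=10$ & $N_1=100$\\
\hline
$1/2$ & $2.917$ & $2.2$ & $1.2$ & $0.7$\\
$1$   & $0.642$ & $3.2$ & $1.8$ & $1.0$\\
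$2$   & $0.126$ & $4.8$ & $2.7$ & $1.5$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
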